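\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Worst-Case Dynamic Ordered Sets by Repeated Bucketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersson and Thorup proved that any static search structure with polynomial
construction time can be made fully dynamic, in linear space and with
worst-case time bounds. Their theorem gives the optimal deterministic bound of
$O(\sqrt{\log n/\log\log n})$ for searching and updating a set of $n$ integers.

We give a short proof of the theorem in its full generality. In place of a
multiway tree whose nodes are joined and split in the background, we use one
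black-box step that turns a search structure with slow updates into one with
faster updates, and we repeat it. Buckets are joined and split on the spot,
deletions are treated exactly like insertions, and the space bound follows by
counting allocations.
\end{abstract}

\section{Introduction}

\subsection{The problem}
An \emph{item} consists of an integer key and one word of data. We want to
maintain a set of $n$ items with distinct keys under the following operations.
\begin{description}
\item[Search$(y)$] Report the item with the largest key $\le y$, or null if
there is none.
\item[Insert, Delete] Add an item with a new key, or remove the item with a
given key. These two operations are called \emph{updates}.
\end{description}
This covers the usual ordered set of elements with possibly equal keys. Keep
the elements in a sorted doubly linked list, and for each distinct key store
one item pointing to the last element with that key. The list gives minimum,
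maximum, predecessor and successor in constant time, and inserting or deleting
an element takes a constant number of operations on items.

\subsection{History}
Fredman and Willard \cite{FW} broke the comparison bound for this problem with
fusion trees. Andersson \cite{And} introduced exponential search trees, which
make any polynomial-time static structure dynamic in linear space, with
amortized update time. Beame and Fich \cite{BF} showed that static searching in
polynomial space has complexity $\Theta(\sqrt{\log n/\log\log n})$. Andersson
and Thorup \cite{AT} then obtained the reduction with worst-case bounds, and
this is the theorem we reprove.

Their proof lets joins and splits be in progress at many nodes of a tree at
once. A protocol ties light nodes to busy neighbors and restricts where a
parent may be cut, while parent pointers and static structures are repaired in
the background. The simplest earlier de-amortization we know of is due to
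Bender, Cole, and Raman \cite{BCR}; Fischer and Gawrychowski \cite{FG} adopt it
for that reason in their weighted variant. It retains the tree, so the
splitting of a node must still be coordinated with the incremental rebuilding
of static structures at the node and at its parent.

\subsection{Model of computation}
We use the word RAM with word length $W$, where a word holds a key or an
address. Space is measured by the largest address in use. All algorithms are
deterministic, all times are worst-case, and $\log$ has base $2$.

As in \cite{AT}, a static search reports the item found, and $S(d)\ge1$ bounds
its time on at most $d$ keys. Thus $S$ is nondecreasing, and we write $S(x)$
for $S(\lfloor x\rfloor)$. For a constant $0<\gamma<1$, put
\[
T_\gamma(n)=\sum_{i\ge0:\ n^{\gamma^i}\ge2} S\bigl(n^{\gamma^i}\bigr),
\qquad\text{so that}\qquad
T_\gamma(n)=T_\gamma(n^\gamma)+S(n)\quad(n\ge2).
\]
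Bounds in terms of $n$ are to be read as constant for $n<2$.

\subsection{Techniques and main theorems}
The main result is Theorem~1 of \cite{AT}.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be a constant. Assume that $d$ items can be preprocessed in
$O(d^{k-1})$ time and space so that searches take time $S(d)$. Then a dynamic
set of $n$ items can be kept in $O(n)$ space with searches and updates in
worst-case time $O(T_{1-1/k}(n))$. In other words, the time per operation is
bounded by a function satisfying
\[
T(n)\le T(n^{1-1/k})+O(S(n)).
\]
Outside the static structure, only standard AC$^0$ operations are used.
\end{theorem}

With known static structures, this gives the following bounds. The first is
optimal by the lower bound of \cite{BF}.

\begin{corollary}\label{cor:main}
A dynamic set of $n$ keys from $\{0,\dots,U\}$, $U<2^W$, can be kept in linear
space with searches and updates in worst-case time
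\[
O\left(\min\left\{\sqrt{\frac{\log n}{\log\log n}},\ \
\log\log n\cdot\frac{\log\log U}{\log\log\log U},\ \
\log\log n+\frac{\log n}{\log W}\right\}\right).
\]
\end{corollary}

Our proof rests on a single step with two levels: buckets of items, and a
directory of the buckets. At regular intervals we repair the bucket that has
received the most updates, and then slowly bring the directory up to date. The
directory is a black box. Hence the step can be applied to its own output, and
nothing has to be coordinated across levels. No bucket is ever seen half split
or half joined, and there are no locks, ties, parent pointers or forwarding
pointers. The only data structure we import in proving Theorem~\ref{thm:main}
is the AVL tree.

The ingredients are old. Repairing the fullest bucket at regular intervals,
while a top structure is updated in the background, is due to Levcopoulos and
Overmars \cite{LO} and Dietz and Sleator \cite{DS}. Andersson and Thorup use a
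form of it for their finger updates. Our Lemma~\ref{lem:game} is a version of
the zeroing game of \cite{DS}, proved with an exponential potential as in
\cite[Section~5.1]{BFK}. The doubly exponential sequence of sizes comes from
\cite{And}, and small balanced trees at the bottom appear in \cite{FW}. Reading
one copy of a structure while writing another, and global rebuilding, are
standard; see \cite{Ove}. Our contribution is the observation that the
bucketing step, in black-box form and iterated, yields all of
Theorem~\ref{thm:main}. We do not treat the separate theorems of \cite{AT} on
finger operations and strings.

\subsection{Contents}
Section~\ref{sec:idea} explains the idea informally.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:static} derives Corollary~\ref{cor:main}. We close with an
open problem in Section~\ref{sec:open}.

\section{The main idea in an amortized setting}\label{sec:idea}
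Suppose we have a structure with fast searches whose updates take a long time
$C$. For a start, we can take the static structure and rebuild it after every
update. Divide the items into buckets of about $m$ consecutive keys, and use
the slow structure only as a directory of the buckets. Each bucket is a static
structure, rebuilt from scratch whenever it changes. The directory changes once
in about $m$ updates, so the amortized update time is about
\[
m^{k-1}+C/m .
\]
For $m=C^{1/k}$ this is about $C^{1-1/k}$, and the price is one more static
search. After $O(\log\log n)$ repetitions the update time is polylogarithmic.
One last repetition, with balanced trees as buckets, leaves only constant
directory work per update.

There are two obstacles to making this step worst-case. Many buckets may need
to be split or joined at about the same time, and the directory cannot be
searched in the middle of an update. For the first, we repair one bucket on a
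fixed timetable, whether it needs repair or not. This loses a logarithmic
factor, which the polynomial gain absorbs. For the second, we keep two copies
of the directory.

\section{The worst-case construction}\label{sec:proof}
In this section we prove Theorem~\ref{thm:main}. We first note that the
exponent in the recurrence affects only the constant factor:
\begin{equation}\label{eq:exp}
T_\beta(n)=O(T_\gamma(n))\qquad\text{for all constants }0<\beta,\gamma<1 .
\end{equation}
Indeed, if $r$ is an integer with $\beta^r\le\gamma$, then term $i$ of
$T_\beta(n)$ is at most term $\lfloor i/r\rfloor$ of $T_\gamma(n)$, so
$T_\beta(n)\le rT_\gamma(n)$. We may therefore round $k$ up to an integer. Put
\[
\beta=1-\frac1{3k}.
\]
It suffices to achieve time $O(T_\beta(n))$.

\subsection{Bucketing with a slow directory}
Until Section~\ref{sec:global} we limit the total number of updates to some
$N$, which exceeds a sufficiently large constant. Let $\ell=\lceil\log N\rceil$.
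Memory is allocated by advancing one global pointer, in an indivisible step.
It is never released, and we assume nothing about its initial contents.

\begin{definition}
An \emph{$N$-structure} starts empty and supports up to $N$ updates and any
number of searches. It has \emph{allocation rate} $Z$ if, for every $j$, its
first $j$ updates allocate at most $jZ$ words in total. It has \emph{cost} $C$
if it has allocation rate $C$ and each update takes at most $C$ instructions.
\end{definition}

A \emph{bucket type} for size $b$ is a representation of sorted sets of at most
$b$ items. It supports searching in time $s\ge1$. It also supports insertion,
deletion, finding the smallest key, concatenating two sets, and cutting a set
at a given rank, each in time $t\ge s$ and allocating at most $z\ge1$ words. We
need two types.
\begin{description}
\item[Blocks.] A block is a sorted array together with the given static
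structure on its items. To search, we run the static search and a binary search
in lockstep and take the first answer. To change a block, we build a new one in
freshly allocated and cleared memory. Thus $s=O(\min\{S(b),\log b\})$ and
$t,z=O(b^{k-1})$.
\item[Trees.] An AVL tree with subtree sizes has $s,t=O(\log b)$
\cite[Section~6.2.3]{Knu}. Concatenating and cutting reuse the existing nodes,
so $z=O(1)$.
\end{description}

\begin{theorem}\label{thm:bucket}
Let $D$ be an $N$-structure with search time $Q$ and cost $C$. Let $q\ge6$ be an
integer, and fix a bucket type for size $b=10q\ell$. Then there is an
$N$-structure $D'$ with
\[
\text{search time } Q+O(s),\qquad
\text{update time } O(Q+t+C/q),
\]
and allocation rate $O(z+C/q)$. The hidden constants are absolute. An empty
$D'$ consists of two empty copies of $D$ and $O(1)$ further words. Each copy
receives at most $6N/q$ updates, and the term $Q$ in both time bounds accounts
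for one search in one copy.
\end{theorem}

The proof is given in Sections~\ref{sec:game} and~\ref{sec:bucket}. First we
show how the theorem is used.

\subsection{Repeating the step}
Let $n_0=N$, and as long as $n_j\ge\ell^8$, let
$n_{j+1}=\lceil n_j^{1-1/(2k)}\rceil$. Let $n_h$ be the first term below
$\ell^8$. Since $N$ is large, we have $h\ge1$, and for $j<h$,
\begin{equation}\label{eq:sizes}
\ell^6\le n_{j+1}\le n_j^{\beta}
\qquad\text{and}\qquad
n_{j+1}^{k+1}\ge n_j^{k+1/4}\ge\ell^2n_j^k .
\end{equation}
Here we used $(k+1)(1-\frac1{2k})\ge k+\frac14$. In particular,
$n_j\le N^{\beta^j}$ and $h=O(\log\ell)$.

Let $D_0$ be a single block. For $j<h$, obtain $D_{j+1}$ from $D_j$ by
Theorem~\ref{thm:bucket}, using blocks and
$q=\lfloor n_{j+1}/(10\ell)\rfloor$. Then $q\ge6$ and $b\le n_{j+1}$.

\begin{lemma}\label{lem:iterate}
Each $D_j$ has cost $n_j^k$, and $D_h$ has search time $O(T_\beta(N^\beta))$.
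\end{lemma}
\begin{proof}
Because of the binary searches, $D_j$ has search time
$O(\log n_0+\dots+\log n_j)=O(\ell)$. The cost of $D_0$ is
$O(N^{k-1})\le n_0^k$. If $D_j$ has cost $n_j^k$, then by
Theorem~\ref{thm:bucket} and \eqref{eq:sizes}, $D_{j+1}$ has cost
\[
O\bigl(\ell+n_{j+1}^{k-1}+\ell\,n_j^k/n_{j+1}\bigr)=O\bigl(n_{j+1}^k/\ell\bigr).
\]
The hidden constant depends on neither $j$ nor $N$, so for large $N$ the cost is
at most $n_{j+1}^k$.

Since $n_1\ge N^{3/4}$, a copy of $D_0$ inside $D_1$ receives only
$O(\ell N/n_1)\le n_1$ updates, and so it is searched in time $O(S(n_1))$. The
step from $D_{j-1}$ to $D_j$ adds $O(S(n_j))$ to the search time. The total for
$D_h$ is $O\bigl(\sum_{j=1}^hS(N^{\beta^j})\bigr)=O(T_\beta(N^\beta))$.
\end{proof}

\begin{proposition}\label{prop:fixed}
There is an $N$-structure that takes time $O(T_\beta(N^\beta))$ per operation,
uses $O(N)$ words in all, and can be created in time $\ell^{O(1)}$.
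\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:bucket} to $D_h$, this time using trees and
$q=\ell^{8k}\ge n_h^k$. Then $C/q\le1$, $z=O(1)$ and $s,t=O(\log\ell)$. The
allocation rate is therefore constant, and each operation takes time
$O(T_\beta(N^\beta)+\log\ell)$. The second term is absorbed, because
$T_\beta(N^\beta)$ has $\Omega(\log\ell)$ terms, each at least $1$.

The empty structure has size $O(2^h)=\ell^{O(1)}=O(N)$. All its parameters are
$O(\ell)$-bit integers, occupying $O(1)$ words each. They are computed at
creation by schoolbook arithmetic and binary search, in time $\ell^{O(1)}$.
\end{proof}

\subsection{Removing the limit on updates}\label{sec:global}
This is ordinary global rebuilding. Let $n^*$ be a large constant and
$\bar n=\max\{n,n^*\}$. We divide time into epochs. An epoch that starts with
$\bar n=\nu$ lasts for $2L$ updates, where $L=\lfloor\nu/4\rfloor$. An
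\emph{active} structure from Proposition~\ref{prop:fixed} serves all
operations. Meanwhile we prepare a \emph{new} structure with $N=3\nu$, which
becomes active in the next epoch. The first active structure has $N=3n^*$.

During the first $L$ updates we create the new structure, spending constant
time per update. During the last $L$ updates we maintain a cursor $x$,
initially $\infty$, such that the new structure holds exactly the current items
with key $\ge x$. Updates with key $\ge x$ are applied to both structures.
After each update we do the following eight times: search the active structure
for the largest key below $x$, and if there is one, insert its item into the
new structure and move $x$ to that key. At first at most $\nu+L\le7L$ items are
uncopied. Each update and its copying lowers this number by at least $7$ or
leaves it at $0$, so the new structure is complete when the epoch ends.

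The new structure receives at most $9L\le9\nu/4$ updates in this epoch. The
next epoch starts with $\bar n\le3\nu/2$ and so has at most $3\nu/4$ updates.
The total is at most $N$, as required. Throughout the two epochs
$\bar n\ge\nu/4=N/12\ge N^\beta$. Hence each operation takes time
$O(T_\beta(n))$ if $n\ge n^*$. If $n<n^*$, then $N$ is bounded and the time is
constant.

Successive structures use the even and the odd addresses alternately, each
starting from the bottom of memory and overwriting the structure that was just
retired. Only addresses up to $O(\bar n)$ are then in use.

Apart from the static structure, everything above and below needs only
additions, subtractions, shifts, comparisons and memory accesses. Thus
\textbf{it remains only to prove Theorem~\ref{thm:bucket}}.

\subsection{A game with counters}\label{sec:game}
The game starts with one counter of value $0$ and is played in rounds. In each
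round an adversary makes $q$ increments, each adding $1$ to some counter. Then
a largest counter is removed, possibly together with others, and at most four
new counters of value $0$ are added.

\begin{lemma}\label{lem:game}
During the first $N$ rounds, no counter exceeds $q\ell$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the sum of $e^{c/q}$ over all counters $c$. Consider a round, and
let $M$ be the largest value after its increments. An increment from $c-1$ to
$c\le M$ raises $\Phi$ by $e^{c/q}(1-e^{-1/q})\le e^{M/q}/q$. The $q$ increments
together raise $\Phi$ by at most $e^{M/q}$, and removing a largest counter
lowers it by that much. So a round raises $\Phi$ by at most $4$, and each of the
first $N$ rounds starts with $\Phi\le4N$. Within such a round, every counter is
at most $q\ln(4N)+q\le q\ell$.
\end{proof}

\subsection{Proof of the bucketing theorem}\label{sec:bucket}
Let $m=q\ell$, so that $b=10m$. We partition the key universe into intervals,
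called \emph{ranges}, and store the items of each range in a \emph{bucket} of
the given type. The buckets form a sorted doubly linked list. Each has a
\emph{splitter}, which is the left end of its range, and a \emph{counter} of the
updates it has received since it was created. Initially there is one empty
bucket.

\paragraph{Repairing buckets.}
Updates are grouped into rounds of $q$. The last update of a round ends with a
\emph{repair}, which is carried out at once. Take a bucket with a largest
counter and, unless it is the only bucket, concatenate it with a neighbor. Cut
the result into pieces of $2m$ items, adding the remainder to the last piece.
If there are fewer than $2m$ items, they form a single piece. The pieces replace
the one or two old buckets, and we call them \emph{fresh} until the next repair.
The first piece inherits the leftmost old splitter, and each other piece takes
its smallest key as splitter. The ranges of all other buckets are unchanged.

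We claim that every repair creates at most four buckets, each with fewer than
$4m$ items, and each with at least $2m$ items unless it is the only bucket in
the list. Suppose that this holds for all repairs so far. Then the counters have
followed the game, and by Lemma~\ref{lem:game} they are at most $m$. Hence, in
the current round,
\begin{equation}\label{eq:inv}
\text{each bucket has fewer than $5m$ items, and at least $m$ unless it is the
only one.}
\end{equation}
The next repair therefore handles fewer than $10m=b$ items and makes at most
four pieces, each with fewer than $4m$ items. A piece with fewer than $2m$ items
can arise only if the total is below $2m$. By \eqref{eq:inv} there was then only
one bucket, and there is again only one. This proves the claim, and so
\eqref{eq:inv} always holds.

To find a largest counter, we keep buckets with equal counters in a doubly
linked group, and the nonempty groups in a sorted doubly linked list.
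Incrementing a counter, removing a bucket and adding a bucket with counter $0$
each take constant time.

\paragraph{Updating the directory.}
The \emph{directory} has an item for each bucket except the first, consisting of
its splitter and a pointer to it. We store the directory twice, in two copies
of $D$. A repair calls for at most two deletions from the directory, followed by
at most four insertions. It starts a \emph{job} that makes these changes in the
first copy and then in the second.

The job has at most $12C+O(1)$ instructions. We execute a $1/q$ share of this
bound, rounded up, in each update of the next round, so the job ends before the
next repair. Each copy keeps its working variables in its own memory, so running
the job in installments costs only a constant factor. Each copy receives at most
$6N/q\le N$ updates.

Call the second copy \emph{idle} until the job has finished with the first, and
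call the first copy idle from then until the next repair. In the first round,
either copy may serve. The idle copy is never in the middle of an update, and it
holds exactly the directory from just before or from just after the latest
repair.

\paragraph{Locating a key.}
To find the bucket whose range contains $y$, we first test the ranges of the at
most four fresh buckets. If none of them contains $y$, we search for $y$ in the
idle copy and follow the pointer found, taking the first bucket if the answer is
null. This is correct: the bucket we want is not fresh, so it had the same range
before and after the latest repair, and both versions of the directory lead to
it. The time is $Q+O(1)$.

\paragraph{Searches and updates.}
To search for $y$, we locate its bucket and search there. If the answer is null
and there is a preceding bucket, we search for $y$ in that bucket, which is
nonempty by \eqref{eq:inv}. The time is $Q+O(s)$.

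To update, we locate the bucket, update it, increment its counter, advance the
job, and make a repair if the round is over. A repair takes $O(1)$ bucket
operations, so the time is $O(Q+t+C/q)$.

Finally, the first $j$ updates allocate $O(jz)$ words outside the two copies.
They start at most $j/q$ jobs, so each copy has begun at most $6j/q$ updates and
allocated at most $6jC/q$ words for them. The allocation rate is therefore
$O(z+C/q)$. \textbf{This proves Theorem~\ref{thm:bucket}, and with it
Theorem~\ref{thm:main}.}\qed

\section{Static search structures}\label{sec:static}
Corollary~\ref{cor:main} uses two published static results, the same ones as in
\cite{AT}.
\begin{itemize}
\item Beame and Fich \cite{BF}: in deterministic time and space $d^{O(1)}$, one
can preprocess $d$ keys from $\{0,\dots,U\}$ for searches in time
\[
O\bigl(\min\{\sqrt{\log d/\log\log d},\ \log\log U/\log\log\log U\}\bigr).
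\]
\item Fredman and Willard \cite{FW}: in time and space $O(d^4)$, one can
preprocess $d=O(W^{1/6})$ keys for searches in constant time. A static B-tree of
such nodes gives search time $O(1+\log d/\log W)$ for every $d$.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Build both structures and search them in lockstep, so that $S(d)$ obeys all
three bounds. The sum $T_\gamma(n)$ has $O(\log\log n)$ terms, and the
logarithms $\gamma^i\log n$ of their arguments decrease geometrically. This
gives the second and third bounds. For the first, the terms with
$\gamma^i\log n\ge\sqrt{\log n}$ are
$O(\gamma^{i/2}\sqrt{\log n/\log\log n})$, and the remaining terms add up to
$O((\log n)^{1/4}\log\log n)$.
\end{proof}

Since the reduction stays within standard AC$^0$ operations, the static AC$^0$
structure of \cite[Theorem~2]{AT} can be plugged in as well. Its search time
$(\log d)^{3/4+o(1)}$ yields the dynamic bound $(\log n)^{3/4+o(1)}$ stated
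there.

\section{An open problem}\label{sec:open}
Andersson and Thorup also obtain constant-time finger updates, together with
finger searches whose time depends on the distance from the finger. Our searches
always begin in the innermost directory, and our smallest buckets have size
polylogarithmic in $n$, so the construction does not give these bounds as it
stands. Is there a finger version of Theorem~\ref{thm:bucket} that can be
iterated in the same way?

\end{document}
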